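# A duality proof for the magnetic Ginzburg–Landau energy with a periodic diluted pinning term

Claude

*Autonomous unpublished manuscript*

**Abstract.** We consider the 2D magnetic Ginzburg–Landau energy with a periodic, discontinuous and strongly diluted pinning term, near the first critical field. Dos Santos proved that its quasi-minimizers have boundedly many vorticity defects, all of degree one and trapped by the impurities. He located them at three scales and computed the fields at which their number increases. We give a short proof of these results. It uses one vortex ball construction and one dual inequality, tested against explicit functions. One technical hypothesis is removed and another is weakened.

## 1. Introduction

A type II superconductor in a strong enough magnetic field is crossed by thin flux tubes, the vorticity defects. Impurities are added to the material to hold these tubes in place. In [DS], Dos Santos determined the number and the position of the defects when the impurities are small, periodic and strongly diluted. This article gives a simpler proof of his results.

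Let $\Omega\subset\mathbb R^2$ be smooth, bounded and simply connected. For an applied field $h=h(\varepsilon)\ge0$, the energy of $(u,A)\in\mathscr H:=H^1(\Omega,\mathbb C)\times H^1(\Omega,\mathbb R^2)$ is

$$\mathcal E(u,A)=\frac12\int_\Omega|\nabla u-\mathrm iAu|^2+\frac1{2\varepsilon^2}(a_\varepsilon^2-|u|^2)^2+|\operatorname{curl}A-h|^2 .$$

The pinning term $a_\varepsilon$ equals a fixed $b\in(0,1)$ on a set $\omega_\varepsilon$ and $1$ elsewhere. The set $\omega_\varepsilon$ is a $\delta$-periodic array of copies of $\lambda\delta\,\omega$, where $\lambda,\delta\to0$ as $\varepsilon\to0$ (see Section 2).

The London solution $\xi_0$ solves $-\Delta\xi_0+\xi_0=-1$ in $\Omega$, with $\xi_0=0$ on $\partial\Omega$. It is smooth and negative in $\Omega$. Let $\Lambda$ be its set of minimum points, and put

$$L=|\ln\varepsilon|,\qquad \sigma=\lambda\delta,\qquad M=2\pi\|\xi_0\|_\infty .$$

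We assume throughout:

- **(H1)** $\lambda^{1/4}L\to0$ and $|\ln\sigma|=O(\ln L)$.
- **(H2)** $h\le \pi b^2L/M+K\ln L$ for some fixed $K\ge1$.
- **(H3)** $\delta\sqrt h\to0$.
- **(H4)** The Hessian of $\xi_0$ is positive definite at each point of $\Lambda$.

Hypothesis (H3) is automatic for bounded $h$. For $h\to\infty$, [DS] makes the stronger assumption $\ln(\delta\sqrt h)/\ln\ln h\to-\infty$. By (H4), $\Lambda=\{p_1,\dots,p_{N_0}\}$ is finite and

$$\xi_0\ge\min\xi_0+c\operatorname{dist}(\cdot,\Lambda)^2\quad\text{in }\Omega .\tag{1}$$

The following theorems are those of [DS]. We first state them for minimizers $(u,A)$ of $\mathcal E$. Theorem 4 extends them to quasi-minimizers.

**Theorem 1.** *There are constants $\mathcal D=\mathcal D(K,\Omega)$ and $\eta=\eta(\omega,b)>0$ and, for small $\varepsilon$, an integer $d=d_\varepsilon\in[0,\mathcal D]$ and points $z_1,\dots,z_d$ with the following properties. For each fixed $\mu\in(0,1/6)$ and small $\varepsilon$:*

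1. *$\{|u|<b/2\}\subset\bigcup_iB(z_i,\varepsilon^\mu)\subset\Omega$, and $u$ has degree $1$ on each $\partial B(z_i,\varepsilon^\mu)$;*
2. *$|z_i-z_j|\ge h^{-1}\ln h$ for $i\ne j$, and $\operatorname{dist}(z_i,\Lambda)\le h^{-1/2}\ln h$;*
3. *$B(z_i,\eta\sigma)\subset\omega_\varepsilon$.*

*Along a sequence on which $h$ is bounded, $d=0$ for small $\varepsilon$.*

The second theorem involves the renormalized energies of Section 6 and the set

$$\Lambda_d=\Big\{\mathbf D\in\{\lfloor d/N_0\rfloor,\lceil d/N_0\rceil\}^{N_0}:\ \textstyle\sum_kD_k=d\Big\}.$$

For $z\in\mathbb R^2$ we write $\hat z=(z-y)/\sigma$, where $y$ is a point of $\delta\mathbb Z^2$ nearest to $z$. If $D_k\ge1$ of the points $z_i$ tend to $p_k$, then $\breve{\mathbf z}^k$ denotes the tuple of the corresponding points $\breve z_i=(z_i-p_k)\sqrt{h/D_k}$.

**Theorem 2.** *Consider a sequence $\varepsilon\to0$ along which $d\ge1$ and the degrees $D_k$ of $u$ on $\partial B(p_k,2h^{-1/2}\ln h)$ are constant.*

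**Direct part.**

- *Macroscopic location. The vector $\mathbf D$ belongs to $\Lambda_d$ and minimizes $\mathcal W_d$ there.*
- *Mesoscopic location. Exactly $D_k$ of the $z_i$ tend to $p_k$. If $D_k\geq1$ then, up to a subsequence, $\breve{\mathbf z}^k$ tends to a minimizer of $W^{\rm meso}_{p_k,D_k}$.*
- *Microscopic location. Each inclusion contains at most one $z_i$, and $W^{\rm micro}(\hat z_i)\to\min_\omega W^{\rm micro}$. Up to a subsequence, $\hat z_i$ tends to a minimizer of $W^{\rm micro}$ in $\omega$.*

**Optimality.** *Let $\mathbf D'$, $\mathbf x^k$ and $x_0$ be any minimizers of $\mathcal W_d$, $W^{\rm meso}_{p_k,D'_k}$ and $W^{\rm micro}$. There are configurations $(u',A')$ and distinct points $z'_1,\dots,z'_d\in\omega_\varepsilon$ such that:*

- *$\mathcal E(u',A')\le\inf\mathcal E+o(1)$;*
- *$\{|u'|\le b/2\}\subset\bigcup_iB(z_i',\sqrt\varepsilon)\subset\bigcup_kB(p_k,h^{-1/2}\ln h)$;*
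- *$u'$ has degree $1$ on $\partial B(z'_i,\sqrt\varepsilon)$ and degree $D'_k$ on $\partial B(p_k,2h^{-1/2}\ln h)$;*
- *$(\breve{\mathbf z}')^{k}\to\mathbf x^k$ and $\hat z'_i\to x_0$.*

The third theorem relates $d$ to $h$. The critical fields are given explicitly in Section 10.2.

**Theorem 3.** *There are integers $0=d_0^\star<\dots<d_m^\star=N_0$, independent of $\varepsilon$, and fields*
$$\mathtt K^{\rm I}_1<\dots<\mathtt K^{\rm I}_m<\mathtt K^{\rm II}_1<\mathtt K^{\rm II}_2<\cdots,$$
*each inequality holding for small $\varepsilon$, with the following properties. Put $\mathtt K^{\rm I}_{m+1}=\mathtt K^{\rm II}_1$. Along any sequence $\varepsilon\to0$:*

- *if $d=0$ then $h\le\mathtt K_1^{\rm I}+o(1)$, and if $d>0$ then $h\ge\mathtt K_1^{\rm I}-o(1)$;*
- *if $d^\star_{k-1}<d\le d^\star_k$, then $\mathtt K^{\rm I}_k-o(1)\le h\le\mathtt K^{\rm I}_{k+1}+o(1)$;*
- *if $d=N_0+l$ with $l\ge1$, then $\mathtt K^{\rm II}_l-o(1)\le h\le\mathtt K^{\rm II}_{l+1}+o(1)$.*

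For a homogeneous material, this description is due to Serfaty [Se] and Sandier–Serfaty [SS1, SS2], after Bethuel–Brezis–Hélein [BBH]. Small inclusions without magnetic field, and the energy $W^{\rm micro}$, were studied in [DM, DS1, DS2, DS3]. Other pinning regimes with magnetic field are treated in [ASS, Ka, DRS], and the first critical field for a general pinning term in [DR]. We know of no proof of Theorems 1–4 other than the one in [DS].

Several ideas used below are borrowed.

- Lower bounds by conjugate functions and completion of squares go back to [BBH]; see also [ST].
- Test functions made constant on vortex balls are used in [SS2].
- The balance that bounds the vorticity in Proposition 11 is that of [SS1].
- The good-circle argument in Proposition 12 is classical and also appears in [DS].
- That a sharp energy expansion controls a map away from its vortices is familiar from [CJ].

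Our contribution is to obtain quantization, separation, pinning and the sharp expansion from a single inequality (Proposition 10), with the help of a dual formula for $W^{\rm micro}$ (Lemma 8).

## 2. Notation

Let $\omega$ be a smooth simply connected open set with $0\in\omega$ and $\overline\omega\subset(-\frac12,\frac12)^2$. The set $\omega_\varepsilon$ is the union of the inclusions $y+\sigma\omega$ over those $y\in\delta\mathbb Z^2$ whose cell $y+\delta(-\frac12,\frac12)^2$ lies in $\Omega$.

We write $\nabla^\perp=(-\partial_2,\partial_1)$ and $w\wedge\nabla w=\operatorname{Im}(\bar w\nabla w)$. The polar angle is $\theta$, so $\nabla\theta=\nabla^\perp\ln|\cdot|$. The $L^p(\Omega)$ norm is $\|\cdot\|_p$.

The constants $c,C>0$ do not depend on $\varepsilon$, which is always small. By (H1), $L^{-C}\le\sigma\le\lambda=o(L^{-4})$. Hence every positive power of $\varepsilon$ is negligible compared with any product of powers of $L$, $\lambda$ and $\delta$.

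## 3. Classical facts and the general theorem

Besides linear elliptic theory, we use four standard facts.

**Coulomb gauge** [SS2, Propositions 3.2 and 3.3]. A gauge transformation preserves the energy, the modulus and the degrees. After one, we may assume $\operatorname{div}A=0$ in $\Omega$ and $A\cdot\nu=0$ on $\partial\Omega$. Then $\|A\|_{H^1}\le C\|\operatorname{curl}A\|_2$ and $\|A\|_{H^2}\le C\|\operatorname{curl}A\|_{H^1}$.

**Decoupling** [LM]. Let $U$ be the positive minimizer of $E_0(U)=\int_\Omega\frac12|\nabla U|^2+\frac1{4\varepsilon^2}(a_\varepsilon^2-U^2)^2$. It satisfies $b\le U\le1$, $-\varepsilon^2\Delta U=U(a_\varepsilon^2-U^2)$ and $\partial_\nu U=0$. Put $\alpha=U^2$. Testing the equation with $U(|v|^2-1)$ gives $\mathcal E(Uv,A)=E_0(U)+\mathcal F(v,A)$, where

$$\mathcal F(v,A)=\frac12\int_\Omega\alpha|\nabla v-\mathrm iAv|^2+\frac{\alpha^2}{2\varepsilon^2}(1-|v|^2)^2+|\operatorname{curl}A-h|^2 .$$

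With $J_0=\frac12\|\xi_0\|_{H^1}^2$, we have $\inf\mathcal F\le\mathcal F(1,h\nabla^\perp\xi_0)\le h^2J_0$.

The other two facts concern the homogeneous energy density with parameter $\varepsilon/b$,

$$e(v)=\tfrac12|\nabla v|^2+\tfrac{b^2}{4\varepsilon^2}(1-|v|^2)^2 .$$

**Core energy** [BBH, Lemma IX.1]. There is a universal constant $\gamma$ such that, if $t/\varepsilon\to\infty$,

$$\min\Big\{\int_{B(0,t)}e(v):\ v=\mathrm e^{\mathrm i\theta}\text{ on }\partial B(0,t)\Big\}=I(t)+o(1),\qquad I(t):=\pi\ln\frac{bt}\varepsilon+\gamma .\tag{2}$$

The minimizers satisfy $|v|\le1$.

**Vortex balls** ([J, Sa], in the form of [SS2, Theorem 4.1] with exponent $2/3$ and $A=0$). Let $r=\varepsilon^{1/4}$ and $\Omega'=\{x\in\Omega:\operatorname{dist}(x,\partial\Omega)>\varepsilon/b\}$. Suppose that $v\in C^1(\overline\Omega)$ and $\int_\Omega e(v)=O(L^2)$. Then there are finitely many disjoint closed discs $B_i=\overline B(c_i,r_i)$ with $\sum r_i\le r$ such that

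$$\big||v|-1\big|\le C\varepsilon^{1/6}\quad\text{in }\Omega'\setminus\textstyle\bigcup B_i .\tag{3}$$

Let $d_i=\deg_{\partial B_i}v$ if $B_i\subset\Omega'$, let $d_i=0$ otherwise, and put $N=\sum|d_i|$. Then $N\le CL$ and, if $N\neq0$,

$$\int_{\Omega\cap\bigcup B_i}e(v)\ge\pi N\Big(\ln\frac r{N\varepsilon}-C\Big)\ge\pi N\Big(\frac34L-C\ln L\Big).\tag{4}$$

Here is the main theorem of [DS]. It is stated there with the further hypothesis $|v|\in W^{2,1}(\Omega)$, which we do not need.

**Theorem 4.** *Assume (H1)–(H4). Let $(v,A)\in\mathscr H$ be a family such that*

$$\mathcal F(v,A)\le\inf\mathcal F+o(1)\qquad\text{and}\qquad\|\nabla|v|\|_\infty=O(1/\varepsilon).$$

*Then the conclusions of Theorems 1, 2 and 3 hold for $u=Uv$.*

Minimizers satisfy the gradient bound. Indeed, let $(u,A)$ be a minimizer in the Coulomb gauge, so that $|u|\le1$. The equation for $A$ gives $|\nabla\operatorname{curl}A|\le C|\nabla v-\mathrm iAv|$, whence $\|A\|_\infty\le C\|A\|_{H^2}\le CL$. The equation for $u$ then gives $|\Delta u|\le C\varepsilon^{-2}+CL|\nabla u|$, with $\partial_\nu u=0$. The Neumann estimate $\|\nabla u\|_\infty\le C(\varepsilon\|\Delta u\|_\infty+\varepsilon^{-1}\|u\|_\infty)$ yields $\|\nabla u\|_\infty\le C/\varepsilon$. The same holds for $U$, and hence for $v$.

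## 4. Plan of the article

Section 5 estimates the weight $\alpha$. Section 6 introduces the renormalized energies. Section 7 gives the upper bound, by a product formula. Section 8 proves the dual inequality, and Section 9 applies it to truncated logarithms and Green functions. Section 10 deduces Theorem 4.

The modulus of $v$ is controlled only at the end. The matching bounds force the potential energy outside the cores to tend to zero, and this gives $|v|\to1$ there. We therefore need no $\eta$-ellipticity, no bad discs and no iterated separation process. No result of [DS, DM, DS1, DS2, DS3] is used.

## 5. Preliminaries on the weight

For $x\in\mathbb R^2$, let $\beta_x(y)=b^2$ if $x+y\in\omega$ and $\beta_x(y)=1$ otherwise. Let $\beta_\infty\equiv1$.

**Lemma 5.**

(a) *$\|\alpha-a_\varepsilon^2\|_2\le\varepsilon^{1/3}$ and $\|1-\alpha\|_2\le C\lambda$.*

(b) *For fixed $\tau>0$, we have $\alpha(x)\le b^2+\varepsilon^{1/4}$ whenever $B(x,\tau\sigma)\subset\omega_\varepsilon$.*

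(c) *Uniformly in $z\in\Omega$ and $R\ge1$, $\displaystyle\int_{\Omega\setminus B(z,R\sigma)}\frac{1-\alpha}{|x-z|^2}\,dx\le R^{-2}+o(1)$.*

(d) *If $z$ stays in a compact subset of $\Omega$ and $\hat z\to x\in\mathbb R^2\cup\{\infty\}$, then $\alpha(z+\sigma\,\cdot)\to\beta_x$ in $L^2_{\rm loc}(\mathbb R^2)$.*

*Proof.* (a) Compare $U$ with $\min\{1,b+\operatorname{dist}(\cdot,\omega_\varepsilon)/\varepsilon\}$. The energy density of this function is $O(\varepsilon^{-2})$ and vanishes outside a set of area $O(\varepsilon\sigma/\delta^2)$. Thus $\|\alpha-a_\varepsilon^2\|_2^2\le4\varepsilon^2E_0(U)\le C\varepsilon\sigma/\delta^2$. The second bound follows because $|\omega_\varepsilon|\le C\lambda^2$.

(b) In $\omega_\varepsilon$ the function $U-b$ is nonnegative and subharmonic. By (a) and the mean value inequality, $U(x)-b\le C\varepsilon^{1/3}/(\tau\sigma)$.

(c) By (a) we may replace $\alpha$ with $a_\varepsilon^2$. Let $y$ be the lattice point nearest to $z$. The inclusion at $y$ has area at most $\sigma^2$, so it contributes at most $R^{-2}$. For $n\in\mathbb Z^2\setminus\{0\}$, the inclusion at $y+\delta n$ lies at distance at least $c\delta|n|$ from $z$. These inclusions contribute at most $C\lambda^2\sum_{0<|n|\le C/\delta}|n|^{-2}\le C\lambda^2\ln L=o(1)$.

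(d) On any fixed disc, $a_\varepsilon^2(z+\sigma\,\cdot)=\beta_{\hat z}$ for small $\varepsilon$. Now use (a). ∎

## 6. Renormalized energies

### 6.1. Macroscopic renormalized energy

Let $G(x,y)=-\ln|x-y|+S(x,y)$ solve $(-\Delta+1)G(\cdot,y)=2\pi\delta_y$ with zero boundary values. Then $\Delta_xS=G$. Also $(-\Delta+1)S(\cdot,y)=\ln|\cdot-y|$, so the map $y\mapsto S(\cdot,y)$ is continuous from $\Omega$ to $W^{2,3}(\Omega)\subset C^1(\overline\Omega)$. Put

$$W^{\rm macro}(\mathbf D)=\pi\sum_{k\ne l}D_kD_lG(p_k,p_l)+\pi\sum_kD_k^2S(p_k,p_k).$$

This is the sum denoted $W^{\rm macro}(\mathbf p,\mathbf D)+\tilde V[\zeta_{(\mathbf p,\mathbf D)}]$ in [DS]. Indeed, the function $\zeta^y$ of that paper is $G(\cdot,y)$ minus the Green function of $-\Delta$.

For a fixed $d$ and points $z_1,\dots,z_d$ in a fixed compact subset of $\Omega$, define

$$\Gamma=\sum_iG(\cdot,z_i),\qquad\Gamma_\sigma=\sum_i\big[S(\cdot,z_i)-\ln\max(|\cdot-z_i|,\sigma)\big].$$

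Both functions vanish on $\partial\Omega$, and

$$\|\Gamma\|_2\le C,\qquad\|\Gamma-\Gamma_\sigma\|_2\le C\sigma,\qquad|\nabla\Gamma_\sigma|\le\sum_i\frac C{\max(|\cdot-z_i|,\sigma)}.\tag{5}$$

We call the points *separated* if $|z_i-z_j|/\sigma\to\infty$ for $i\ne j$. In that case, at $x=z_i+\sigma y$ and uniformly for bounded $y$,

$$-\sigma\nabla^\perp\Gamma=\nabla\theta(y)+o(1),\qquad-\sigma\nabla^\perp\Gamma_\sigma=\mathbf 1_{|y|>1}\nabla\theta(y)+o(1).\tag{6}$$

**Lemma 6.** *We have $\frac12\|\Gamma_\sigma\|_{H^1}^2=\pi\sum_i\Gamma_\sigma(z_i)+O(1)$. For separated points the error is $o(1)$.*

*Proof.* Let $\nu_i$ be the uniform probability measure on $\partial B(z_i,\sigma)$. Then $-\Delta\Gamma_\sigma+\Gamma=2\pi\sum\nu_i$. Testing with $\Gamma_\sigma$ gives $\|\Gamma_\sigma\|^2_{H^1}=2\pi\sum\int\Gamma_\sigma\,d\nu_i+O(\sigma)$. The oscillation of $\Gamma_\sigma$ on $B(z_i,\sigma)$ is $O(1)$ by (5), and $o(1)$ for separated points by (6). ∎

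### 6.2. Mesoscopic renormalized energy

For $p\in\Lambda$ and distinct points $x_1,\dots,x_D\in\mathbb R^2$, let

$$W^{\rm meso}_{p,D}(\mathbf x)=-\pi\sum_{i\ne j}\ln|x_i-x_j|+\pi D\sum_ix_i\cdot\operatorname{Hess}\xi_0(p)\,x_i .$$

This function tends to $+\infty$ at infinity and at collisions, so it has a minimum $C_{p,D}$. Put $C_{p,0}=0$ and, for $\mathbf D\in\Lambda_d$,

$$\mathcal W_d(\mathbf D)=W^{\rm macro}(\mathbf D)+\sum_kC_{p_k,D_k},\qquad\overline{\mathcal W}_d=\min_{\Lambda_d}\mathcal W_d,$$

$$\mathscr L_1(d)=\frac\pi2\sum_k(D_k^2-D_k),\qquad\mathscr L_2(d)=\overline{\mathcal W}_d-\frac\pi2\sum_k(D_k^2-D_k)\ln D_k .$$

Here and below, terms with $D_k=0$ are omitted. The last two quantities do not depend on $\mathbf D\in\Lambda_d$. The interaction energy of $d$ defects will be

$$W_\varepsilon(\mathbf z)=-\pi\sum_{i\ne j}\ln\max(|z_i-z_j|,\sigma)+\pi\sum_{i,j}S(z_i,z_j)+2\pi h\sum_i[\xi_0(z_i)-\min\xi_0].$$

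**Lemma 7.** *Let $h\to\infty$. Suppose that each of $z_1,\dots,z_d$ tends to a point of $\Lambda$, and that $D_k$ of them tend to $p_k$.*

(a) *If $\mathbf D\in\Lambda_d$ and each $\breve{\mathbf z}^k$ tends to a tuple $\mathbf x^k$ of distinct points, then*
$$W_\varepsilon(\mathbf z)=\mathscr L_1(d)\ln h+\mathscr L_2(d)+[\mathcal W_d(\mathbf D)-\overline{\mathcal W}_d]+\sum_k[W^{\rm meso}_{p_k,D_k}(\mathbf x^k)-C_{p_k,D_k}]+o(1).$$

(b) *If $W_\varepsilon(\mathbf z)\le\mathscr L_1(d)\ln h+C$, then the hypotheses of* (a) *hold along a subsequence.*

*Proof.* By scaling and the continuity of $S$,

$$W_\varepsilon(\mathbf z)=\frac\pi2\sum_k(D_k^2-D_k)\ln\frac h{D_k}+W^{\rm macro}(\mathbf D)+\sum_kT_k+o(1).$$

Here, with sums over the points tending to $p_k$ and with $s_k=\sigma\sqrt{h/D_k}\to0$,

$$T_k=-\pi\sum_{i\ne j}\ln\max(|\breve z_i-\breve z_j|,s_k)+2\pi h\sum_i[\xi_0(z_i)-\xi_0(p_k)].$$

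Taylor's formula gives (a).

For (b), the second sum in $T_k$ is at least $c|\breve{\mathbf z}^k|^2$ by (1). Each logarithmic term is at least $-\pi\ln(1+2|\breve{\mathbf z}^k|)$. Hence $T_k\ge-C$. Among vectors of nonnegative integers with sum $d$, the quantity $\sum D_k^2$ is minimal exactly on $\Lambda_d$. Since $\ln h\to\infty$, we get $\mathbf D\in\Lambda_d$ and then $T_k\le C$. This bounds $|\breve{\mathbf z}^k|$ from above, and then each $|\breve z_i-\breve z_j|$ from below. ∎

### 6.3. Microscopic renormalized energy

For $x\in\omega$, define

$$W^{\rm micro}(x)=\lim_{s\to0,\ R\to\infty}\Big[\inf_w\frac12\int_{s<|y|<R}\beta_x|\nabla w|^2-\pi\ln R-\pi b^2|\ln s|\Big],\tag{7}$$

where $w$ ranges over the $\mathbb S^1$-valued $H^1$ maps of degree one. In [DS] the outer circle is centred at $y=-x$. It lies between the circles $|y|=R\pm1$, so the limit is the same. We set $W^{\rm micro}=+\infty$ on the rest of $\mathbb R^2\cup\{\infty\}$.

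Let $\kappa(y)=b^2$ for $|y|<1$ and $\kappa(y)=1$ otherwise. For $\varphi,\psi\in\mathcal T:=C_c^\infty(\mathbb R^2\setminus\{0\})$, put

$$P_x(\varphi)=\frac12\int_{\mathbb R^2}\Big(\beta_x|\nabla\theta+\nabla\varphi|^2-\frac\kappa{|y|^2}\Big),\qquad P^*_x(\psi)=\frac12\int_{\mathbb R^2}\Big(\frac\kappa{|y|^2}-\frac{|\kappa\nabla\theta-\nabla^\perp\psi|^2}{\beta_x}\Big).$$

**Lemma 8.** *For $x\in\omega$ the limit (7) exists and equals $\inf_{\mathcal T}P_x$. For every $x\in\mathbb R^2\cup\{\infty\}$ we have $W^{\rm micro}(x)=\sup_{\mathcal T}P_x^*$. The function $W^{\rm micro}$ is continuous on $\omega$, and its minimizers form a nonempty compact subset of $\omega$.*

*Proof.* Let $x\in\omega$. Then $\beta_x=\kappa$ near $0$ and near infinity, so both integrands vanish there. Fix $\psi\in\mathcal T$, and an annulus $\{s<|y|<R\}$ containing the unit circle and the supports of $\psi$ and $\beta_x-\kappa$.

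A competitor in (7) has the form $w=\mathrm e^{\mathrm i(\theta+\varphi)}$ with $\varphi\in H^1$. Let $X=\nabla\theta+\nabla\varphi$ and $Y=\kappa\nabla\theta-\nabla^\perp\psi$. The field $X$ is curl free, while $\kappa\nabla\theta$ is divergence free and tangent to the boundary. So $\int X\cdot Y=\int\kappa|y|^{-2}$ on the annulus, and

$$\frac12\int\beta_x|\nabla w|^2-\pi\ln R-\pi b^2|\ln s|=P_x^*(\psi)+\frac12\int\frac{|\beta_xX-Y|^2}{\beta_x}.$$

If $\varphi\in\mathcal T$ is supported in the annulus, the left side is $P_x(\varphi)$. Hence the lower and upper limits in (7) lie between $\sup P^*_x$ and $\inf P_x$. Moreover

$$P_x(\varphi)-P_x^*(\psi)=\frac12\int_{\mathbb R^2}\beta_x^{-1}\big|(\beta_x-\kappa)\nabla\theta+\beta_x\nabla\varphi+\nabla^\perp\psi\big|^2 .$$

This can be made arbitrarily small, because $(\beta_x-\kappa)\nabla\theta\in L^2$ and $\beta_x\nabla\mathcal T+\nabla^\perp\mathcal T$ is dense in $L^2(\mathbb R^2,\mathbb R^2)$. To see the density, recall that a point has zero capacity. A field orthogonal to $\beta_x\nabla\mathcal T$ for the weight $\beta_x^{-1}$ is therefore divergence free in $\mathbb R^2$, and so lies in the closure of $\nabla^\perp\mathcal T$. This proves both formulas on $\omega$.

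For arbitrary $x$, the integrand of $P^*_x(\psi)$ near $0$ is $b^2(1-b^2/\beta_x)|y|^{-2}\ge0$. If $x\notin\omega$, then $\beta_x=1$ on a small sector with vertex $0$, and so $P_x^*(0)=+\infty$. Thus the dual formula holds everywhere.

For large $R$, the region $|y|>R$ contributes $O(R^{-2})$ to $P_x^*(\psi)$, uniformly in $x$. By Fatou's lemma, $x\mapsto P_x^*(\psi)$ is lower semicontinuous on the compact space $\mathbb R^2\cup\{\infty\}$. So is the supremum $W^{\rm micro}$, which gives the claim on minimizers. On $\omega$, $W^{\rm micro}$ is also the infimum of the continuous functions $x\mapsto P_x(\varphi)$, so it is continuous. ∎

We now define the reference field $H$ (denoted $H^0_{c_1}$ in [DS]) and the cost of $d$ defects:

$$MH=\pi b^2L+\pi(1-b^2)|\ln\sigma|+b^2(\gamma+\pi\ln b)+\min W^{\rm micro},$$

$$\mathscr E(d)=dM(H-h)+\mathscr L_1(d)\ln h+\mathscr L_2(d),\qquad\mathscr E(0)=0 .$$

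From the definitions, for every $t>0$,

$$db^2\Big[I(t)+\pi\ln\frac\sigma t\Big]+\pi\sum_i\Gamma_\sigma(z_i)+2\pi h\sum_i\xi_0(z_i)=dM(H-h)+W_\varepsilon(\mathbf z)-d\min W^{\rm micro}.\tag{8}$$

## 7. Sharp upper bound

**Proposition 9.** *Let $h\to\infty$ and fix $d\ge1$. Let $\mathbf D$, $\mathbf x^k$ and $x_0$ minimize $\mathcal W_d$, $W^{\rm meso}_{p_k,D_k}$ and $W^{\rm micro}$. There are points $z_i$ with $\breve{\mathbf z}^k\to\mathbf x^k$ and $\hat z_i=x_0$, and configurations $(v,A)$, such that $|v|=1$ outside $\bigcup B(z_i,\sqrt\varepsilon)$, $v$ has degree $1$ on each $\partial B(z_i,\sqrt\varepsilon)$, and*
$$\mathcal F(v,A)\le h^2J_0+\mathscr E(d)+o(1).$$

*Proof.* **Step 1. The test function.** Move each point $p_k+\sqrt{D_k/h}\,x_i^k$ to a nearest lattice point, and add $\sigma x_0$. By (H3), the resulting points $z_i$ satisfy $\breve{\mathbf z}^k\to\mathbf x^k$. They are separated, and Lemma 7(a) gives $W_\varepsilon(\mathbf z)=\mathscr L_1(d)\ln h+\mathscr L_2(d)+o(1)$.

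Let $t=\sqrt\varepsilon$, and let $v_0$ be a minimizer in (2), extended by $\mathrm e^{\mathrm i\theta}$. Fix $\varphi\in\mathcal T$, write $\varphi_i=\varphi((\cdot-z_i)/\sigma)$, and set

$$v=\prod_iv_0(\cdot-z_i)\,\mathrm e^{\mathrm i\varphi_i},\qquad A=\nabla^\perp\Big(h\xi_0+\sum_iS(\cdot,z_i)\Big).$$

Then $\operatorname{curl}A-h=h\xi_0+\Gamma$.

**Step 2. Its energy.** In the core $B(z_i,t)$ we have $v=v_0(\cdot-z_i)\mathrm e^{\mathrm i\chi}$ with $|\nabla\chi-A|\le CL$. By Lemma 5(b), the first two terms of $\mathcal F$ contribute $b^2I(t)+o(1)$ there.

Outside the cores, $|v|=1$ and $v\wedge\nabla v-A=X-h\nabla^\perp\xi_0$, where $X=-\nabla^\perp\Gamma+\sum\nabla\varphi_i$. Set $X=0$ in the cores. Expanding the squares and using $\alpha\le1$, we obtain

$$\mathcal F(v,A)\le h^2J_0+db^2I(t)+h\int_\Omega(\Gamma\xi_0-\alpha X\cdot\nabla^\perp\xi_0)+\frac12\int_\Omega(\alpha|X|^2+\Gamma^2)+o(1).$$

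Since $\|X\|_2\le C\sqrt L$, Lemma 5(a) gives $\|\alpha X+\nabla^\perp\Gamma\|_1\le C(\lambda\sqrt L+\sigma)=o(1/L)$. By the equation for $\Gamma$, the third term is therefore $2\pi h\sum\xi_0(z_i)+o(1)$.

By (5) and Lemma 6, the fourth term is

$$\pi\sum_i\Gamma_\sigma(z_i)+\frac12\int_\Omega(\alpha|X|^2-|\nabla\Gamma_\sigma|^2)+o(1).$$

Fix $R>2$ with $\operatorname{supp}\varphi\subset B(0,R)$. The last integrand is nonpositive outside $\bigcup B(z_i,R\sigma)$. In $B(z_i,R\sigma)$ we rescale and use (6), together with Lemma 5(b) near $y=0$ and Lemma 5(d) elsewhere. This disc contributes

$$\frac12\int_{t/\sigma<|y|<R}\beta_{x_0}|\nabla\theta+\nabla\varphi|^2-\pi\ln R+o(1)=\pi b^2\ln\frac\sigma t+P_{x_0}(\varphi)+o(1).$$

By (8), $\mathcal F(v,A)\le h^2J_0+\mathscr E(d)+d\,[P_{x_0}(\varphi)-W^{\rm micro}(x_0)]+o(1)$. Lemma 8 and a diagonal choice of $\varphi$ finish the proof. ∎

## 8. The main tool: a dual inequality

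In Sections 8 and 9, $(v,A)$ is in the Coulomb gauge, $\mathcal F(v,A)\le\inf\mathcal F+o(1)$ and $v\in C^1(\overline\Omega)$. No gradient bound is assumed. The smoothness assumption is removed in Section 10.

We have $\mathcal F(v,A)\le h^2J_0+o(1)=O(L^2)$, so $\|v\|_4\le C$ and $\|A\|_8\le C\|\operatorname{curl}A\|_2\le CL$. By Hölder's inequality,

$$\|Av\|_{L^2(V)}\le CL|V|^{1/8}\quad\text{for }V\subset\Omega .\tag{9}$$

In particular $\int_\Omega e(v)=O(L^2)$. We fix discs $B_i$ as in (3) and (4), once and for all. For a Lipschitz function $\Phi$ vanishing on $\partial\Omega$ and a measurable set $V\subset\Omega$, put

$$\mathcal J(\Phi)=2\pi\sum_id_i\Phi(c_i)-\frac12\int_\Omega\Big(\frac{|\nabla\Phi|^2}\alpha+\Phi^2\Big),\qquad\Pi(V)=\frac{b^4}{4\varepsilon^2}\int_V(1-|v|^2)^2 .$$

**Proposition 10.** *Suppose that*
$$\|\nabla\Phi\|_\infty\le\frac1{rL^3},\qquad\|\nabla\Phi\|_2\le L^2,\qquad\|\nabla\Phi\|_{L^2(V)}\le L^{-2},\qquad|V|\le r .\tag{10}$$
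*Then*
$$\mathcal F(v,A)-h^2J_0\ge b^2\int_Ve(v)+\Pi(\Omega\setminus V)+2\pi h\sum_id_i\xi_0(c_i)+\mathcal J(\Phi)-o(1).\tag{11}$$

*Proof.* **Step 1. Flattening.** Let $\Psi=h\xi_0+\Phi$, extended by zero to $\mathbb R^2$. It is $\Theta$-Lipschitz with $\Theta=2/(rL^3)$. Let $E$ be the union of the intervals $[\Psi(c_i)-2\Theta r_i,\Psi(c_i)+2\Theta r_i]$ and $[-2\Theta\varepsilon/b,2\Theta\varepsilon/b]$. Then $|E|\le CL^{-3}$. Define

$$\Psi^\flat(x)=\int_0^{\Psi(x)}\mathbf 1_{\mathbb R\setminus E}(s)\,ds .$$

This function is constant near each $B_i$ and zero near $\mathbb R^2\setminus\Omega'$. In particular it vanishes on the discs not contained in $\Omega'$. Also $|\nabla\Psi^\flat|\le|\nabla\Psi|$ and $|\Psi-\Psi^\flat|\le CL^{-3}$.

**Step 2. Integration by parts.** In $\Omega'\setminus\bigcup B_i$, let $w=v/|v|$ and $\mathbf j=w\wedge\nabla w-A$. Set $\mathbf j=0$ elsewhere. By (3),

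$$|\mathbf j|\le(1+C\varepsilon^{1/6})|\nabla v-\mathrm iAv|,\qquad\text{so}\qquad\|\mathbf j\|_2\le CL .\tag{12}$$

Since $w\wedge\nabla w$ is curl free, Stokes' formula gives

$$2\pi\sum_id_i\Psi^\flat(c_i)=\int_\Omega\big(\Psi^\flat\operatorname{curl}A-\mathbf j\cdot\nabla^\perp\Psi^\flat\big).$$

We have $N+\|\operatorname{curl}A\|_1\le CL$, and $\int_V|\mathbf j||\nabla\Psi|=o(1)$ by (10). Hence

$$2\pi\sum_id_i\Psi(c_i)\le h\int_\Omega\Psi+\int_\Omega\Psi(\operatorname{curl}A-h)+\int_{\Omega\setminus V}|\mathbf j||\nabla\Psi|+o(1).\tag{13}$$

**Step 3. Young's inequality.** By (9), (12) and $\alpha\ge b^2$,

$$\mathcal F(v,A)\ge b^2\int_Ve(v)+\Pi(\Omega\setminus V)+\frac12\int_{\Omega\setminus V}\alpha|\mathbf j|^2+\frac12\int_\Omega(\operatorname{curl}A-h)^2-o(1).$$

By (13) and Young's inequality, the last two integrals together are at least

$$2\pi\sum_id_i\Psi(c_i)-h\int_\Omega\Psi-\frac12\int_\Omega\Big(\frac{|\nabla\Psi|^2}\alpha+\Psi^2\Big)-o(1).$$

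Expand this with $\Psi=h\xi_0+\Phi$. In the terms containing $\nabla\xi_0$, replace $\alpha$ by $1$. By Lemma 5(a), the error is $O(\lambda L^3)=o(1)$. The London equation gives $\langle\xi_0,\Phi\rangle_{H^1}=-\int\Phi$ and $\int\xi_0=-2J_0$. The expression thus equals $h^2J_0+2\pi h\sum d_i\xi_0(c_i)+\mathcal J(\Phi)+o(1)$. ∎

We shall combine test functions by means of

$$|\mathcal J(\Phi+\Phi')-\mathcal J(\Phi)-\mathcal J(\Phi')|\le C\|\Phi\|_{W^{1,1}}\|\Phi'\|_{W^{1,\infty}}.\tag{14}$$

For a finite set $Z$ of cardinality $|Z|$ and $0<s<t\le1$, let

$$\ell_Z^{s,t}(x)=\ln^+\frac t{\max(\operatorname{dist}(x,Z),s)},\qquad \ell_\emptyset^{s,t}=0 .$$

This is the *maximum* of $|Z|$ radial functions. So, however close the points of $Z$ may be, $\ell=\ell_Z^{s,t}$ satisfies

$$0\le\ell\le\ln\frac ts,\quad|\nabla\ell|\le\frac1s,\quad\int|\nabla\ell|^2\le2\pi|Z|\ln\frac ts,\quad\int\ell^2\le C|Z|t^2,\quad\|\ell\|_{W^{1,1}}\le C|Z|t .\tag{15}$$

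## 9. Study of the vortex discs

Put $\rho=\varepsilon^{1/6}$, so that $r\ll\rho\ll\sigma$. Recall that the left side of (11) is at most $o(1)$.

### 9.1. Quantization and bound on the vorticity

**Proposition 11.** *We have $N=O(1)$, and every nonzero $d_i$ equals $1$. Let $d=N$, and let $Z=\{z_1,\dots,z_d\}$ be the set of centres of the discs of degree $1$. Then $|z_i-z_j|\ge4\rho$ for $i\ne j$, and $\operatorname{dist}(z_i,\Lambda)\to0$. Along any sequence with $d\ge1$, we have $h/H\to1$.*

*Proof.* We may assume $N\ge1$.

**Step 1. The cost of each charge.** Among the centres $c_i$ with $d_i>0$ and $\operatorname{dist}(c_i,\partial\Omega)\ge\sigma$, choose a maximal set $Z$ with mutual distances at least $4\rho$. We shall see that it is the set in the statement. Let

$$\Phi_1=b^2\ell_Z^{\,rL^4,\,\sigma},\qquad V=\Omega\cap\textstyle\bigcup B_i .$$

Conditions (10) follow from (15), $|Z|\le N\le CL$ and $|V|\le\pi r^2$. Hence

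$$\Sigma:=b^2\int_Ve(v)+2\pi h\sum_id_i\xi_0(c_i)+\mathcal J(\Phi_1)\le o(1).$$

Regard $B_i$ as carrying $|d_i|$ unit charges at $c_i$, of the sign of $d_i$. We bound $\Sigma$ from below by sharing its terms among the $N$ charges. The entries of the table are in units of $\pi b^2L$, and the error in $\Sigma$ is $O(\ln L)$ per charge.

| Charge | Energy in $V$ | Field term | Linear part of $\mathcal J$ | Quadratic part of $\mathcal J$ |
|---|---|---|---|---|
| One charge at each $z\in Z$ | $3/4$ | $\xi_0(z)/\lVert\xi_0\rVert_\infty$ | $1/2$ | $-1/4$ |
| Other positive, at distance $\ge\sigma$ from $\partial\Omega$ | $3/4$ | $-1$ | $1/3$ | $0$ |
| Positive, at distance $<\sigma$ from $\partial\Omega$ | $3/4$ | $0$ | $0$ | $0$ |
| Negative | $3/4$ | $0$ | $-1/2$ | $0$ |

The columns are justified as follows.

- The energy in $V$ is bounded by (4).
- The field term is bounded using (H2) and $\xi_0\le0$. Within $\sigma$ of $\partial\Omega$ we have $h|\xi_0|\le CL\sigma=o(1)$.
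- We have $0\le\Phi_1\le b^2L/4+O(\ln L)$, with equality on the right at the points of $Z$. By maximality, a charge of the second row is within $4\rho$ of $Z$, so $\Phi_1\ge b^2L/6-O(\ln L)$ there.
- The quadratic part is bounded using (15) and $\alpha\ge b^2$.

The last three rows each sum to at least $1/12$. By (1), the first sums to at least $c\operatorname{dist}(z,\Lambda)^2$. Therefore $\Sigma\ge-CN\ln L$ and

$$N-|Z|+\sum_{z\in Z}\operatorname{dist}(z,\Lambda)^2\le CN\frac{\ln L}L .\tag{16}$$

**Step 2. The bound on $N$.** By (16), all but $o(N)$ of the charges are positive and lie within $s=L^{-1/4}$ of $\Lambda$. Let $\Phi_2=\tau N\ell_\Lambda^{s,\sqrt s}$, with $\tau>0$ small and fixed. By (15),

$$\mathcal J(\Phi_2)\ge\big(2\pi\tau-o(1)-C\tau^2\big)N^2\,\frac{\ln L}8\ge cN^2\ln L .$$

The function $\Phi_1+\Phi_2$ still satisfies (10). The cross term in (14) is at most $CN^2\sigma L^{1/4}=o(1)$. So (11) gives

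$$o(1)\ge\Sigma+\mathcal J(\Phi_2)\ge(cN^2-CN)\ln L .$$

Thus $N=O(1)$. Now (16) forces $N=|Z|$ and $\operatorname{dist}(z,\Lambda)\to0$ for $z\in Z$. The equality $N=|Z|$ says that every disc of nonzero degree has degree $1$ and has its centre in $Z$.

Finally, bounding the field term of each charge by $-Mh$ in Step 1 gives $\pi b^2L-Mh\le C\ln L$. With (H2), this proves $h/H\to1$. ∎

From now on let $V_\rho=\bigcup_iB(z_i,\rho)$ and $\Phi_0=b^2\ell_Z^{\rho,\sigma}$. The function $\Phi_0$ is constant on $V_\rho$, and by (15)

$$\mathcal J(\Phi_0)\ge\pi b^2d\ln(\sigma/\rho)-o(1).\tag{17}$$

Call a radius $t\in(rL,3\rho)$ *good* if no circle $\partial B(z_i,t)$ meets any disc $B_j$. The other radii in this interval have Lebesgue measure at most $2dr$, hence measure $O(1/L)$ for $dt/t$. On a circle of good radius, (3) holds and $v$ has degree $1$.

### 9.2. Energy of the cores

**Proposition 12.** $\displaystyle\int_{V_\rho}e(v)\ge d\,I(\rho)-o(1)$.

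*Proof.* Assume $d\geq1$. Apply (11) to $\Phi_0$ and $V=V_\rho\cup(\Omega\cap\bigcup B_j)$. Here $\|\nabla\Phi_0\|_{L^2(V)}\le Cr/\rho$, so (10) holds. By (17) and (H2), $\int_Ve(v)\le\pi d\ln(\rho/\varepsilon)+C\ln L$. Subtracting (4) gives

$$\int_{V_\rho\setminus\bigcup B_j}e(v)\le\pi d\ln(\rho/r)+C\ln L .$$

Let $e_i(t)=t\int_{\partial B(z_i,t)}e(v)$. For good $t$, the degree condition gives $e_i(t)\ge\pi-C\varepsilon^{1/6}$. The good radii in $(rL,\rho)$ have measure $\ln(\rho/r)-O(\ln L)$ for $dt/t$, and $\ln(\rho/r)=L/12$. So some good $t<\rho$ satisfies $e_i(t)\le\pi+o(1)$ for every $i$.

On $\partial B(z_i,t)$ write $v=g(\theta)\mathrm e^{\mathrm i(\theta+\chi(\theta))}$, with $g=|v|$ and $\chi$ periodic of mean $\bar\chi$. Since $g\to1$ uniformly and $\int_0^{2\pi}(1+\chi')^2=2\pi+\int_0^{2\pi}\chi'^2$, we get

$$\int_0^{2\pi}\Big(g'^2+\chi'^2+\frac{t^2}{\varepsilon^2}(1-g)^2\Big)\to0 .$$

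Extend $v|_{B(z_i,t)}$ to $B(z_i,2t)$ by interpolating, linearly in the radius, from $(g,\chi)$ to $(1,\bar\chi)$. By the last display and Poincaré's inequality, the annulus carries energy $\pi\ln2+o(1)$. Applying (2) on $B(z_i,2t)$ gives $\int_{B(z_i,t)}e(v)\ge I(t)-o(1)$. The good circles with radii between $t$ and $\rho$ add at least $\pi\ln(\rho/t)-o(1)$. ∎

### 9.3. Sharp lower bound

**Proposition 13.** *Every sequence $\varepsilon\to0$ has a subsequence along which $d$ is constant and*
$$\mathcal F(v,A)=h^2J_0+\mathscr E(d)+o(1),\qquad\Pi(\Omega\setminus V_\rho)\to0 .\tag{18}$$
*If $d\ge1$, the subsequence can be chosen so that the following also hold. The numbers $D_k$ of points $z_i$ tending to $p_k$ form a minimizer of $\mathcal W_d$ in $\Lambda_d$. Each $\breve{\mathbf z}^k$ tends to a minimizer of $W^{\rm meso}_{p_k,D_k}$. Each $\hat z_i$ tends to a minimizer of $W^{\rm micro}$.*

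*Proof.* If $d=0$, take $\Phi=0$ and $V=\emptyset$ in (11).

Let $d\ge1$, so that $h\to\infty$. Along a subsequence, each $z_i$ tends to a point of $\Lambda$ and $\hat z_i\to x_i\in\mathbb R^2\cup\{\infty\}$. By Lemma 5(d), we may also assume $\alpha(z_i+\sigma\,\cdot)\to\beta_{x_i}$ almost everywhere.

Fix $\psi_1,\dots,\psi_d\in\mathcal T$ and set

$$\Phi=\Gamma_\sigma+\Phi_0+\sum_i\psi_i\Big(\frac{\cdot-z_i}\sigma\Big),\qquad\mathcal R=\mathcal J(\Phi)-\pi\sum_i\Gamma_\sigma(z_i)-\pi b^2d\ln\frac\sigma\rho .$$

We have $|\nabla\Phi|\le C/\rho$ and $\|\nabla\Phi\|_2^2\le CL$, and $|\nabla\Phi|\le C/\sigma$ on $V_\rho$. So (10) holds with $V=V_\rho$. Propositions 9, 10 and 12, together with (8), give

$$\begin{aligned}\mathscr E(d)+o(1)&\ge\mathcal F(v,A)-h^2J_0\\&\ge dM(H-h)+W_\varepsilon(\mathbf z)+\mathcal R-d\min W^{\rm micro}+\Pi(\Omega\setminus V_\rho)-o(1).\end{aligned}\tag{19}$$

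**Step 1. Separation.** Take all $\psi_i=0$. By (5) and Lemma 5(c), $\int(1-\alpha)|\nabla\Gamma_\sigma|^2\le C$. Lemma 6 then gives $\mathcal J(\Gamma_\sigma)\ge\pi\sum\Gamma_\sigma(z_i)-C$. The cross term (14) between $\Phi_0$ and $\Gamma_\sigma$ is $O(\sigma\cdot\sigma^{-1})$. With (17) we get $\mathcal R\ge-C$.

Now (19) yields $W_\varepsilon(\mathbf z)\le\mathscr L_1(d)\ln h+C$. By Lemma 7(b), $\mathbf D\in\Lambda_d$ and, along a subsequence, each $\breve{\mathbf z}^k$ tends to a tuple $\mathbf x^k$ of distinct points. In particular $|z_i-z_j|\ge ch^{-1/2}\gg\delta$, so the points are separated.

**Step 2. The microscopic term.** Let the $\psi_i$ be arbitrary, and take $R>1$ such that $B(0,R)$ contains their supports. Now $\Phi(z_i)=\Gamma_\sigma(z_i)+b^2\ln(\sigma/\rho)$ and $\|\Phi-\Gamma_\sigma\|_2\to0$. Lemma 6 gives

$$\mathcal R=\pi b^2d\ln\frac\sigma\rho+\frac12\int_\Omega\Big(|\nabla\Gamma_\sigma|^2-\frac{|\nabla\Phi|^2}\alpha\Big)+o(1).$$

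Outside $\bigcup B(z_i,R\sigma)$ we have $\Phi=\Gamma_\sigma$. By (5) and Lemma 5(c), this region contributes at least $-CR^{-2}-o(1)$. At $x=z_i+\sigma y$ with $|y|<R$, (6) gives, uniformly,

$$-\sigma\nabla^\perp\Phi=\mathbf 1_{|y|>\rho/\sigma}\,(\kappa\nabla\theta-\nabla^\perp\psi_i)+o(1).$$

The main term is bounded in $L^1(B(0,R))$, so the error changes the integral by $o(1)$. Hence

$$\mathcal R\ge\sum_i\frac12\int_{\rho/\sigma<|y|<R}\Big(\frac\kappa{|y|^2}-\frac{|\kappa\nabla\theta-\nabla^\perp\psi_i|^2}{\alpha(z_i+\sigma y)}\Big)dy-CR^{-2}-o(1).$$

The integrands are nonnegative near $0$, because $\alpha\ge b^2$, and bounded elsewhere. Apply Fatou's lemma and then let $R\to\infty$. This gives $\liminf\mathcal R\ge\sum_iP^*_{x_i}(\psi_i)$.

**Step 3. Conclusion.** Insert this bound and Lemma 7(a) in (19), and take the supremum over the $\psi_i$. By Lemma 8, we obtain $\mathcal F(v,A)\ge h^2J_0+\mathscr E(d)-o(1)$, and also

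$$[\mathcal W_d(\mathbf D)-\overline{\mathcal W}_d]+\sum_k[W^{\rm meso}_{p_k,D_k}(\mathbf x^k)-C_{p_k,D_k}]+\sum_i[W^{\rm micro}(x_i)-\min W^{\rm micro}]+\limsup\Pi(\Omega\setminus V_\rho)\le0 .$$

Every term is nonnegative, so all of them vanish. In particular $W^{\rm micro}(x_i)<\infty$, which means that $x_i\in\omega$. ∎

## 10. Location of the vorticity defects and critical fields

We now prove Theorem 4. Let $(v,A)$ be as in that theorem, in the Coulomb gauge. Choose $\tilde v\in C^\infty(\overline\Omega)$ with $\|\tilde v-v\|_{H^1}\le\varepsilon$, and so close to $v$ that the integrands of $\mathcal F$ and $\Pi$ change by at most $\varepsilon$ in $L^1$.

Sections 8 and 9 apply to $(\tilde v,A)$. They provide $d$ and $z_1,\dots,z_d$ for every small $\varepsilon$, and (18) holds for $v$ as well. It suffices to prove each assertion along the subsequences given by Proposition 13.

If $h/H\to1$, then (18) and Proposition 9 show that

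$$\mathscr E(d)\le\mathscr E(n)+o(1)\quad\text{for every fixed integer }n\ge0 .\tag{20}$$

### 10.1. Location of the defects

**The modulus.** Suppose that $\big||v(x)|-1\big|\ge\tau$ at a point $x\in\Omega\setminus\bigcup B(z_i,2\rho)$, with $\tau\in(0,1)$ fixed. By the gradient bound, $\big||v|-1\big|\ge\tau/2$ on $\Omega\cap B(x,c\tau\varepsilon)$. Then $\Pi(\Omega\setminus V_\rho)\ge c\tau^4$, which contradicts (18). Thus $|v|\to1$ uniformly outside $\bigcup B(z_i,2\rho)$. Since $|u|\ge b|v|$ and $2\rho<\varepsilon^\mu$, we get $\{|u|<b/2\}\subset\bigcup B(z_i,\varepsilon^\mu)$.

**The degrees.** The radii in $(2\rho,3\rho)$ that are good for $\tilde v$ have measure at least $\rho/2$. By Fubini's theorem, one of them satisfies $\|v-\tilde v\|^2_{H^1(\partial B(z_i,t))}\le2\varepsilon^2/\rho$. On this circle $|v-\tilde v|\le C\varepsilon/\rho$, so $v$ has degree $1$. By additivity, the degree of $u$ on the boundary of a disc in $\Omega$ is the number of points $z_i$ inside, provided this boundary avoids $\bigcup B(z_i,3\rho)$.

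**The positions.** Proposition 13 gives $\operatorname{dist}(z_i,\Lambda)\le Ch^{-1/2}$ and $|z_i-z_j|\ge ch^{-1/2}\gg\delta$. It also gives $B(z_i,\eta\sigma)\subset\omega_\varepsilon$, with

$$\eta=\tfrac12\operatorname{dist}(\operatorname{argmin}W^{\rm micro},\partial\omega),$$

which is positive by Lemma 8.

**The number of defects.** If $d\ge1$, then $h/H\to1$, so $h\to\infty$. Note that

$$\mathscr L_1(n+1)-\mathscr L_1(n)=\pi\lfloor n/N_0\rfloor .\tag{21}$$

So (20) with $n=d-1$ gives $\pi\lfloor(d-1)/N_0\rfloor\ln h\le M(h-H)+C\le MK\ln L+C$. Since $\ln h\sim\ln L$, we get $d\le\mathcal D:=N_0(1+MK/\pi)$.

This proves the conclusions of Theorem 1. The direct part of Theorem 2 follows from Proposition 13, the degree count above and the continuity of $W^{\rm micro}$. For the optimality part, take the configuration $(v',A')$ of Proposition 9 and put $u'=Uv'$. It is a quasi-minimizer because, by (18), $\inf\mathcal F=h^2J_0+\mathscr E(d)+o(1)$.

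### 10.2. The critical fields

Let $f(n)=\mathscr L_1(n)\ln H+\mathscr L_2(n)$. On each block $\{qN_0,\dots,(q+1)N_0\}$, $q\ge0$, let $f^c$ be the largest convex minorant of $f$. It agrees with $f$ at the vertices of its graph, which include the ends of the blocks. By (21), $\mathscr L_1$ is affine on each block, so the abscissae of these vertices do not depend on $\varepsilon$. Put

$$H_n=H+\frac{f^c(n)-f^c(n-1)}M\qquad(n\ge1).$$

For $qN_0<n\le(q+1)N_0$, the number $H_n$ is nondecreasing in $n$ and equals $H+\frac{\pi q}M\ln H+O(1)$. Hence $H_n\le H_{n+1}$ for each $n$ and small $\varepsilon$, with strict inequality when $n$ is a vertex.

Let $0=d_0^\star<\dots<d_m^\star=N_0$ be the vertices in the first block, and define

$$\mathtt K^{\rm I}_k=H_{d_k^\star}=H+\frac{\overline{\mathcal W}_{d_k^\star}-\overline{\mathcal W}_{d^\star_{k-1}}}{M(d_k^\star-d_{k-1}^\star)},\qquad\mathtt K^{\rm II}_l=H_{N_0+l}+(l-1)\varepsilon .$$

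The term $(l-1)\varepsilon$ only breaks ties. These fields are strictly ordered, and $H_n=\mathtt K_k^{\rm I}$ for $d^\star_{k-1}<n\le d_k^\star$. All the conclusions of Theorem 3 therefore follow from

$$h\le H_{d+1}+o(1),\qquad\text{and}\qquad h\ge H_d-o(1)\ \text{ if }d\ge1 .\tag{22}$$

To prove (22), we may assume that $h/H$ converges. By (H2) the limit is at most $1$. If it is less than $1$, then $d=0$ and (22) is clear. Otherwise $\ln h=\ln H+o(1)$, and (20) reads

$$(n-d)M(h-H)\le f(n)-f(d)+o(1).\tag{23}$$

Let $n$ be the first vertex larger than $d$. Then

$$f(n)-f(d)\le f^c(n)-f^c(d)=(n-d)M(H_{d+1}-H),$$

which gives the upper bound in (22). Taking for $n$ the last vertex smaller than $d$ gives the lower bound in the same way. This completes the proof of Theorem 4. ∎

**Remark 14** (comparison with the formulas of [DS]). The $d_k^\star$ and $\mathtt K^{\rm I}_k$ are those of [DS], whose iterative definition lists the vertices of $f^c$. For the second family, [DS] uses the increments of $f$ itself,

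$$\tilde{\mathtt K}_l=H+\frac{f(N_0+l)-f(N_0+l-1)}M .$$

We follow the indexing of its formula for $l=1$; the general formula in the arXiv version is shifted by one.

The implications of Theorem 3 also hold with $\tilde{\mathtt K}_l$ in place of $\mathtt K_l^{\rm II}$. For $d\ge N_0$, take $n=d\pm1$ in (23). For $d<N_0$, use $H_{d+1}\le H+C\le\tilde{\mathtt K}_1$.

The $\tilde{\mathtt K}_l$ are strictly increasing only if $n\mapsto\overline{\mathcal W}_n$ is strictly convex on the blocks with $q\ge1$. That is not proved in [DS], and we do not claim it; this is why we use $f^c$. When it holds, $\mathtt K^{\rm II}_l=\tilde{\mathtt K}_l+o(1)$.

In all cases $\mathtt K^{\rm II}_1=\tilde{\mathtt K}_1$. Indeed, write $D_k=q+n_k$ with $n_k\in\{0,1\}$. Then $\mathcal W_d(\mathbf D)$ is an affine function of $(n_k)$ plus $\pi\sum_{k\ne l}G(p_k,p_l)n_kn_l$. Since $G>0$, the first edge of $f^c$ in each block has length one. This also shows that $d_1^\star=1$.

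## References

[ASS] A. Aftalion, E. Sandier, S. Serfaty, Pinning phenomena in the Ginzburg–Landau model of superconductivity, *J. Math. Pures Appl.* 80 (2001), 339–372.

[BBH] F. Bethuel, H. Brezis, F. Hélein, *Ginzburg–Landau Vortices*, Birkhäuser, 1994.

[CJ] J. Colliander, R. Jerrard, Ginzburg–Landau vortices: weak stability and Schrödinger equation dynamics, *J. Anal. Math.* 77 (1999), 129–205.

[DR] M. Díaz-Vera, C. Román, On the Meissner state for type-II inhomogeneous superconductors, arXiv:2410.22438.

[DS] M. Dos Santos, Magnetic Ginzburg–Landau energy with a periodic rapidly oscillating and diluted pinning term, *Ann. Fac. Sci. Toulouse Math.* (6) 30 (2021), 705–799. We refer to the version arXiv:1904.02381.

[DS1] M. Dos Santos, The Ginzburg–Landau functional with a discontinuous and rapidly oscillating pinning term. Part II: the non-zero degree case, *Indiana Univ. Math. J.* 62 (2013), 551–641.

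[DS2] M. Dos Santos, Microscopic renormalized energy for a pinned Ginzburg–Landau functional, *Calc. Var. Partial Differential Equations* 53 (2015), 65–89.

[DS3] M. Dos Santos, Explicit expression of the microscopic renormalized energy for a pinned Ginzburg–Landau functional, arXiv:1801.05152.

[DM] M. Dos Santos, O. Misiats, Ginzburg–Landau model with small pinning domains, *Netw. Heterog. Media* 6 (2011), 715–753.

[DRS] M. Dos Santos, R. Rodiac, E. Sandier, The Ginzburg–Landau energy with a pinning term oscillating faster than the coherence length, *Interfaces Free Bound.* 25 (2023), 491–515.

[J] R. Jerrard, Lower bounds for generalized Ginzburg–Landau functionals, *SIAM J. Math. Anal.* 30 (1999), 721–746.

[Ka] A. Kachmar, Magnetic vortices for a Ginzburg–Landau type energy with discontinuous constraint, *ESAIM Control Optim. Calc. Var.* 16 (2010), 545–580.

[LM] L. Lassoued, P. Mironescu, Ginzburg–Landau type energy with discontinuous constraint, *J. Anal. Math.* 77 (1999), 1–26.

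[Sa] E. Sandier, Lower bounds for the energy of unit vector fields and applications, *J. Funct. Anal.* 152 (1998), 379–403.

[SS1] E. Sandier, S. Serfaty, Ginzburg–Landau minimizers near the first critical field have bounded vorticity, *Calc. Var. Partial Differential Equations* 17 (2003), 17–28.

[SS2] E. Sandier, S. Serfaty, *Vortices in the Magnetic Ginzburg–Landau Model*, Birkhäuser, 2007.

[Se] S. Serfaty, Local minimizers for the Ginzburg–Landau energy near critical magnetic field: Part I, *Commun. Contemp. Math.* 1 (1999), 213–254.

[ST] S. Serfaty, I. Tice, Lorentz space estimates for the Ginzburg–Landau energy, arXiv:0705.1094.
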